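\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\bfa}{{\boldsymbol a}}\newcommand{\bfe}{{\boldsymbol e}}
\newcommand{\bfg}{{\boldsymbol g}}\newcommand{\bfh}{{\boldsymbol h}}
\newcommand{\bfv}{{\boldsymbol v}}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
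\newcommand{\V}{\mathbb V}\newcommand{\Z}{\mathbb Z}
\newcommand{\Xf}{X_{\mathrm{fin}}}
\newcommand{\maruM}{\mathring{\mathcal M}}
\DeclareMathOperator{\Lip}{Lip}\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator*{\osc}{osc}
\newcommand{\lipa}{\lip_{\mathrm a}}
\allowdisplaybreaks[3]

\begin{document}
\title[Isometric coordinates and a Rademacher theorem]{Isometric coordinates and a Rademacher theorem for strong local Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For an arbitrary strong local regular Dirichlet form of index $p\le\infty$, we construct a compatible metric, an energy-dominant measure, and $p$ Lipschitz coordinate functions in which Hino's measurable Riemannian metric is Euclidean. The set where the pointwise index is finite is exhausted by compact sets along which every Lipschitz function is differentiable almost everywhere, and the pointwise index is their analytic dimension. We show that the restrictions in these statements cannot be removed, and give an application to martingale additive functionals.
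\end{abstract}
\maketitle

\section{Introduction}
A strong local Dirichlet form $(\cE,\cF)$ carries a first-order calculus even if its state space $X$ has no smooth structure. Kusuoka~\cite{Ku89} found such a calculus on the Sierpinski gasket, and Kigami~\cite{Ki08} developed the corresponding geometry. For general forms, Hino~\cite{Hi10} introduced the pointwise index $p(x)$ and identified its essential supremum $p$ with the martingale dimension. He then proved in \cite{Hi13} that, if $p<\infty$, there are coordinates $\bfg=(g_1,\dots,g_p)\in\cF^p$ in which every $f\in\cF$ has a gradient $\nabla\!_\bfg f$ satisfying
\begin{gather}
f(y)-f(x)=\nabla\!_\bfg f(x)\cdot(\bfg(y)-\bfg(x))+R_x(y),\label{eq:taylor}\\
\cE(f,f)=\frac12\int_X(Z_\bfg\nabla\!_\bfg f)\cdot\nabla\!_\bfg f\,d\nu.\label{eq:rep}
\end{gather}
Here $\nu$ is a minimal energy-dominant measure and $Z_\bfg$ is the matrix of energy densities of $\bfg$. In that theorem, the nonzero eigenvalues of $Z_\bfg$ are not controlled. Moreover, the remainder is negligible only in the sense that its energy density vanishes at $x$, which gives no bound on the values $R_x(y)$.

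The purpose of this paper is to strengthen both formulas without any assumption on the form. We construct a metric $\rho$ that induces the topology of $X$, a measure $\nu$, and a $1$-Lipschitz map $\bfg$ with exactly $p$ components, where $p=\infty$ is allowed. The matrix $Z_\bfg(x)$ is an orthogonal projection of rank $p(x)$, and it is the identity where $p(x)=p$. Thus \eqref{eq:rep} becomes the classical Dirichlet integral. The set $\{p(x)<\infty\}$ is exhausted, up to a null set, by compact sets $K$ such that, for every Lipschitz function $f\in\cF$ and almost every $x\in K$,
\[
R_x(y)=o(\rho(x,y))\qquad\text{as }K\ni y\to x.
\]
The slope of $f$ along $K$ equals the length of its gradient. Hence each $K$ is a Lipschitz differentiability space in the sense of Cheeger~\cite{Ch99}, of pointwise dimension $p(x)$. The measure $\nu$ can be prescribed outside a set of arbitrarily small measure. We also show that, in general, $\nu$ cannot be prescribed everywhere, $K$ cannot be replaced by $X$, and the differentiability extends neither to all continuous functions in $\cF$ nor to the set $\{p(x)=\infty\}$.

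The closest earlier result is due to Murugan~\cite{Mu24}. Using estimates of Koskela and Zhou~\cite{KZ12}, he proved that $p(x)$ equals the pointwise dimension of Cheeger's structure under two-sided Gaussian heat kernel bounds. In contrast, Eriksson-Bique and Murugan~\cite{EM26} showed that under sub-Gaussian bounds with walk dimension greater than two, the underlying metric measure space is not a Lipschitz differentiability space. The index is nevertheless finite in that case \cite{EM25}, and Chen and Murugan~\cite{CM26} bounded it by the spectral dimension. These theorems concern a given metric and measure. Ours apply to every form, but the metric is constructed; it is not canonical and need not be geodesic or complete. Pointwise derivatives on some self-similar fractals were studied in \cite{PT08,Hi10}, and a projection-valued $Z_\bfg$ occurs for the two harmonic coordinates of the gasket \cite{Ku89,Ki08}. Metrics associated with energy-dominant measures were considered in \cite{HKT15}. For Riemannian manifolds, isometric Lipschitz maps into the Euclidean space of the same dimension were constructed by Gromov~\cite{Gr86}.

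Our metric is modeled on the spaces of Laakso~\cite{La00} and of Cheeger and Kleiner~\cite{CK15}, and its analysis relies on the energy image density theorem of \cite{EM25}. The coordinates are obtained from corrugations, which go back to Nash~\cite{Na54}, and a Baire category argument in the spirit of \cite{KSS15}.

The paper is organized as follows. Section~2 recalls the index and the rules of calculus. In Section~3, we construct $\nu$ and $\rho$ and prove the Rademacher theorem. In Section~4, we construct the coordinates and derive the differentiation formula. Section~5 discusses optimality, and Section~6 gives an application to stochastic analysis.

\section{Index and differentials}
We follow the notation of \cite{FOT,Hi13}. Let $X$ be a locally compact separable metrizable space and $m$ a Radon measure on $X$ with full support. Let $(\cE,\cF)$ be a strong local regular Dirichlet form on $L^2(X;m)$ with $\cE\not\equiv0$. We equip $\cF$ with the norm $(\cE(f,f)+\|f\|_{L^2(m)}^2)^{1/2}$. The energy measures are denoted by $\mu_{\la f\ra}$ and $\mu_{\la f,h\ra}$, so that $\cE(f,h)=\frac12\mu_{\la f,h\ra}(X)$.

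A $\sigma$-finite Borel measure $\nu$ is a \emph{minimal energy-dominant measure} (m.e.d.m.) if its null sets are exactly the sets that are null for all $\mu_{\la f\ra}$. A finite m.e.d.m.\ exists \cite[Lemma~2.3]{Hi10}. On $X$, the terms ``a.e.''\ and ``null'' always refer to such a measure. For $\bfv=(v_1,\dots,v_n)\in\cF^n$, we set $Z_\bfv=(d\mu_{\la v_i,v_j\ra}/d\nu)_{i,j}$.

\begin{definition}[\cite{Hi10}]
The \emph{pointwise index} $p(x)$ is the a.e.\ smallest function that dominates the rank of $Z_\bfv(x)$ a.e.\ for every finite tuple $\bfv$. Its essential supremum $p$ is the \emph{index}.
\end{definition}

We write $X(r)=\{x\mid p(x)=r\}$ and $\Xf=\{x\mid p(x)<\infty\}$. The set $X(0)$ is null \cite[Proposition~2.11]{Hi10}. For $p<\infty$, the class $\hat\cG$ of \cite{Hi13} consists of those $\bfg\in\cF^p$ for which, a.e., the leading $p(x)\times p(x)$ block of $Z_\bfg(x)$ is invertible and all diagonal entries of $Z_\bfg(x)$ are positive.

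Let $\nu$ be a finite m.e.d.m. There are a measurable field of separable Hilbert spaces $H_x$, with space of $\nu$-square-integrable sections $\cH$, and a bounded linear map $D\colon\cF\to\cH$ such that
\[
\la Df,Dh\ra=\frac{d\mu_{\la f,h\ra}}{d\nu},\qquad \dim H_x=p(x)\quad\text{a.e.}
\]
The differentials of any countable dense subset of $\cF$ span a dense subspace of $H_x$ for a.e.\ $x$. See \cite[Chapter~3]{Eb}, \cite{HRT13}, and \cite[Proposition~2.10]{Hi10}.

Set $\cC=(\cF\cap C_c(X))+\R$ and $D(u+c)=Du$ for constants $c$. Elements of $\cC$ with compact support belong to $\cF$. If $\bfv\in\cC^n$ and $F\in C^1(\R^n)$, then $F(\bfv)\in\cC$ and $D(F(\bfv))=\nabla F(\bfv)\cdot D\bfv$ \cite[Theorem~3.2.2]{FOT}. We use the following theorem, whose case $n=1$ is due to Bouleau and Hirsch (see \cite{BH91}).

\begin{theorem}[{\cite[Theorems~1.7 and~2.65]{EM25}}]\label{th:eid}
Let $v_1,\dots,v_n\in\cF$ be continuous. The image of $1_{\{\det Z_\bfv>0\}}\,\nu$ under $\bfv$ is absolutely continuous with respect to the Lebesgue measure on $\R^n$.
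\end{theorem}

\begin{lem}\label{lem:calc}
\begin{enumerate}
\item If $f_j\in\cF$ have bounded energies and converge to $f$ in $L^2(X;m)$, then $f\in\cF$ and $Df_j\to Df$ weakly in $\cH$. A bound $|Df_j|\le L$ on a Borel set passes to the limit.
\item If $u,v\in(\cF\cap C(X))+\R$, then $Du=Dv$ a.e.\ on $\{u=v\}$.
\item If $\bfv\in\cC^n$ and $F$ is Lipschitz on $\R^n$, then $F(\bfv)\in\cC$, and $D(F(\bfv))=\nabla F(\bfv)\cdot D\bfv$ a.e.\ on $\{\det Z_\bfv>0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), $f_j\to f$ weakly in $\cF$, and closed convex subsets of $\cH$ are weakly closed. Assertion (2) follows from Theorem~\ref{th:eid} with $n=1$. For (3), mollify $F$ and apply (1). By Theorem~\ref{th:eid}, the gradients of the mollifications, evaluated at $\bfv$, converge boundedly to $\nabla F(\bfv)$ a.e.\ on $\{\det Z_\bfv>0\}$.
\end{proof}

By (2), maxima, minima, and piecewise linear functions of elements of $\cC$ are differentiated by the usual rules.

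Given a metric $\rho$ on $X$, let $B(x,s)$ denote the open ball, $\Lip(f;A)$ the Lipschitz constant of $f|_A$, and $\Lip_c(X)$ the space of Lipschitz functions with compact support. We set
\[
\lipa f(x)=\lim_{s\downarrow0}\Lip(f;B(x,s)),\qquad
\lip_Kf(x)=\limsup_{K\ni y\to x}\frac{|f(y)-f(x)|}{\rho(x,y)},
\]
where $\lip_Kf=0$ at isolated points of $K$. Open balls in $\R^n$ are denoted by $Q(\zeta,s)$, and their volume by $|Q|$.

\section{Metric structure and Rademacher theorem}
\begin{theorem}\label{th:main1}
Let $\nu_0$ be a finite m.e.d.m.\ and $\varepsilon>0$. There exist a finite m.e.d.m.\ $\nu=w\nu_0$ with $w\ge1$ and $\nu(\{w\ne1\})<\varepsilon$, and a totally bounded metric $\rho$ inducing the topology of $X$, with the following properties.
\begin{enumerate}
\item[(i)] $\Lip_c(X)\subset\cF$. If $f\in\cC$ is Lipschitz and $A$ is compact, then $|Df|\le\Lip(f;A)$ a.e.\ on $A$. In particular, $|Df|\le\lipa f$ a.e.
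\item[(ii)] There is a countable $\Q$-vector lattice $\cL\subset\cC$ of Lipschitz functions such that $1\in\cL$, the set $\cL\cap C_c(X)$ is dense in $\cF$ and uniformly dense in $C_c(X)$, and $\lipa u=|Du|$ a.e.\ for every $u\in\cL$.
\item[(iii)] For each $\delta>0$, there is a compact set $K\subset\Xf$ with $\nu(\Xf\setminus K)<\delta$ such that
\begin{equation}\label{eq:rad}
\lip_Kf=|Df|\quad\text{a.e.\ on $K$, for every Lipschitz function $f\in\cF$}.
\end{equation}
Moreover, there are $C,s_*>0$ such that $0<\nu(B(x,2s))\le C\nu(B(x,s))$ for $x\in K$ and $0<s<s_*$.
\end{enumerate}
\end{theorem}

By (i), (ii), and the lower semicontinuity of $\cE$, every strong local regular Dirichlet form is an energy of Cheeger type:
\[
\cE(f,f)=\inf\Bigl\{\liminf_{j\to\infty}\frac12\int_X(\lipa f_j)^2\,d\nu\Bigm| f_j\in\Lip_c(X),\ f_j\to f\text{ in }L^2(X;m)\Bigr\},
\]
and the right-hand side is finite exactly for $f\in\cF$.

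We construct $\cL$, $\nu$, and $\rho$ in this order. A \emph{chart} is a pair $(W,\bfv)$, where $W\subset X(n)$ is a Borel set, $1\le n<\infty$, $\bfv\in\cC^n$, and $Dv_1(x),\dots,Dv_n(x)$ is a basis of $H_x$ for a.e.\ $x\in W$. An \emph{atlas} is a countable family of charts whose sets are disjoint and cover $\Xf$ up to a null set. An atlas exists, with functions taken from any countable dense subset of $\cF\cap C_c(X)$. Fix one. We call $f\in\cC$ \emph{piecewise affine} if, for each of its charts, $W$ is covered up to a null set by countably many Borel sets on each of which $f=\bfa\cdot\bfv+c$ with constant $\bfa\in\R^n$ and $c\in\R$. Such functions form a vector lattice containing the constants.

The next proof uses a staircase construction similar to that in Alberti's Lusin theorem for gradients \cite{Al91}.

\begin{lem}\label{lem:pa}
Every $f\in\cF\cap C_c(X)$ can be approximated, simultaneously in $\cF$ and uniformly, by piecewise affine functions with compact support.
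\end{lem}
\begin{proof}
In this proof, $D$ is defined by means of $\nu_0$. Let $A$ be a closed set and $\gamma,\delta\in(0,1)$. For a.e.\ point $x$ of a chart, there is a rational $\bfa$ with $|D(f-\bfa\cdot\bfv)|(x)\le\delta$. Hence there are finitely many disjoint compact sets $K_j$, each contained in a chart $(W^j,\bfv^j)$ and disjoint from $A$, and functions $q_j=f-\bfa^j\cdot\bfv^j$, such that
\[
|Dq_j|\le\delta\ \text{ a.e.\ on }K_j,\qquad \nu_0\Bigl(\Xf\setminus\bigl(A\cup\textstyle\bigcup_jK_j\bigr)\Bigr)<\gamma.
\]
Choose disjoint open sets $U_j\supset K_j$ that do not meet $A$ and satisfy $\sum_j\mu_{\la q_j\ra}(U_j)\le2\delta^2\nu_0(X)$. Choose $\chi_j\in\cF\cap C_c(X)$, supported in $U_j$, with $0\le\chi_j\le1$ and $\chi_j=1$ on $K_j$.

Let $\phi$ be the continuous $1$-periodic function with $\phi(0)=0$ whose slope is $-1$ on $[0,1-\gamma]$ and $(1-\gamma)/\gamma$ on $[1-\gamma,1]$. Set
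\[
h=\sum_j\chi_jN^{-1}\phi(Nq_j+b_j),\qquad b_j\in[0,1].
\]
Then $|h|\le1/N$ and $\|Dh\|_\cH\le\gamma^{-1}\delta\sqrt{2\nu_0(X)}+O(1/N)$, uniformly in the $b_j$. For fixed $\gamma$, taking first $\delta$ small and then $N$ large makes $h$ arbitrarily small in both norms. The compact set
\[
K_j'=\{x\in K_j\mid Nq_j(x)+b_j\in\Z+[0,1-\gamma]\}
\]
is a finite union of sets on each of which $f+h-\bfa^j\cdot\bfv^j$ is constant. By Fubini's theorem, $b_j$ can be chosen so that $\nu_0(K_j\setminus K_j')\le\gamma\nu_0(K_j)$.

Now start with $A=\{f=0\}$ and iterate, replacing $f$ by $f+h$ and $A$ by $A\cup\bigcup_jK_j'$. Let $\gamma$ tend to $0$, and let the norms of the corrections have a small sum. Each correction vanishes on the current set $A$. The limit is therefore piecewise affine and vanishes wherever the original function does.
\end{proof}

Choose countably many piecewise affine functions with compact support that are dense in $\cF$ and uniformly dense in $C_c(X)$. Let $\cL$ be the $\Q$-vector lattice generated by them and $1$. It is stable under composition with piecewise linear functions having rational data. If $A$ is compact and $O\supset A$ is open, then $\cL$ contains a function $\chi$ with compact support in $O$ such that $0\le\chi\le1$ and $\chi=1$ on $A$. Indeed, take $\chi=0\vee((2u-\frac12)\wedge1)$, where $u\in\cL$ is within $1/4$ of a continuous function with these properties.

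The property of $\nu$ obtained next is related to the upper regularity by which Ambrosio, Gigli, and Savar\'e~\cite{AGS15} characterize Cheeger energies.

\begin{lem}\label{lem:nu}
There is a finite m.e.d.m.\ $\nu=w\nu_0$ with $w\ge1$ and $\nu(\{w\ne1\})<\varepsilon$ for which the following holds. For each $u\in\cL$, the function $|Du|$ is essentially bounded, and a.e.\ point of $\{|Du|\le1\}$ has a neighborhood on which $|Du|\le1$ a.e.
\end{lem}
\begin{proof}
Let $u_1,u_2,\dots$ list each element of $\cL$ infinitely often. Set $\gamma_j=d\mu_{\la u_j\ra}/d\nu_0$ and $w_0=1$. Given $w_{j-1}$, choose an open set $O_j\supset A_j:=\{\gamma_j\le w_{j-1}\}$ and a number $C_j\ge1$ such that
\[
\mu_{\la u_j\ra}\bigl((O_j\setminus A_j)\cup\{\gamma_j>C_j\}\bigr)<2^{-j}\varepsilon.
\]
Put $w_j=w_{j-1}\vee(1_{O_j}\gamma_j)\vee(\gamma_j/C_j)$. Then $\int_{\{w_j\ne w_{j-1}\}}w_j\,d\nu_0<2^{-j}\varepsilon$. By the Borel--Cantelli lemma, $w_j(x)$ is eventually constant for a.e.\ $x$. Its limit $w$ satisfies $\int_{\{w\ne1\}}w\,d\nu_0<\varepsilon$.

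With respect to $\nu=w\nu_0$, we have $|Du_j|^2=\gamma_j/w$. This is at most $C_j$ on $X$ and at most $1$ on $O_j$. For a.e.\ $x$ with $|Du|(x)\le1$, there is $j$ with $u_j=u$ and $w_{j-1}(x)=w(x)$, and then $x\in A_j\subset O_j$.
\end{proof}

From now on, $D$ refers to this $\nu$. Set $\cL_1=\{u\in\cL\mid|Du|\le1\text{ a.e.}\}$. Every element of $\cL$ has a positive rational multiple in $\cL_1$.

\begin{lem}\label{lem:metric}
Let $(u_j)$ be a sequence in $\cL_1$ in which every element of $\cL_1$ occurs, and let $0<t_j\to0$. Then
\[
\rho(x,y)=\sup_j\bigl(t_j\wedge|u_j(x)-u_j(y)|\bigr)
\]
is a totally bounded metric that induces the topology of $X$ and satisfies {\rm(i)} and {\rm(ii)} of Theorem~\ref{th:main1}.
\end{lem}
\begin{proof}
The maximum $\rho_l$ of the first $l$ terms is a continuous, totally bounded pseudometric, and $\rho_l\to\rho$ uniformly. For each neighborhood $O$ of a point $x$, some $u_j$ is positive at $x$ and vanishes outside $O$. This proves the topological assertions.

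Let $f$ be $L$-Lipschitz and let $\{z_i\}$ be dense in $X$. The functions
\[
f_l=\min_{i\le l}\bigl(f(z_i)+L\rho_l(z_i,\cdot)\bigr)\in\cC
\]
satisfy $|Df_l|\le L$ and converge uniformly to $f$. For $\chi\in\cF\cap C_c(X)$, Lemma~\ref{lem:calc} applied to $\chi f_l$ gives $\chi f\in\cF$ and $|D(\chi f)|\le L$ a.e.\ on $\{\chi=1\}$. Thus $\Lip_c(X)\subset\cF$. Applying the same bound to a McShane extension of $f|_A$ and using Lemma~\ref{lem:calc}\,(2), we obtain the inequality on $A$ in (i). Letting $A$ run through the closures of a countable base of relatively compact open sets gives $|Df|\le\lipa f$.

We have $|u_j(y)-u_j(z)|\le\rho(y,z)$ whenever $\rho(y,z)<t_j$. Hence $u_j$, being bounded, is Lipschitz, and $\lipa u_j\le1$. Let $u\in\cL$, and suppose that $|Du|\le1$ a.e.\ on an open set $O\ni x$. Take a nonnegative $\chi\in\cL_1$ supported in $O$ with $\chi(x)>0$, and $c\in\Q$ with $|u(x)-c|<\chi(x)$. The function $(-\chi)\vee((u-c)\wedge\chi)$ belongs to $\cL_1$ and equals $u-c$ near $x$. Therefore $\lipa u(x)\le1$. Lemma~\ref{lem:nu}, applied to the rational multiples of $u$, now gives $\lipa u\le|Du|$ a.e.
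\end{proof}

It remains to choose the sequence in Lemma~\ref{lem:metric} so that (iii) holds. We first replace the atlas by one in which every chart $(W,\bfv)$ has the following properties.
\begin{enumerate}
\item[(A1)] $\bfv\in\cL_1^n$, and there is $\Lambda\ge1$ such that, a.e.\ on $W$, $|\bfa|\le\Lambda|\bfa\cdot D\bfv|$ for all $\bfa\in\R^n$.
\item[(A2)] Every $u\in\cL$ is piecewise affine in $\bfv$ on $W$.
\item[(A3)] Either $\bfv$ is injective on $W$, or almost all conditional measures of $\nu|_W$ given $\bfv$ are nonatomic.
\end{enumerate}
Property (A1) is obtained by subdivision, since the differentials of $\cL_1$ span $H_x$ a.e.\ on $\Xf$. Subdivide further, discarding null sets, so that the new coordinates are affine functions of the old ones on each set. These affine maps are invertible by Lemma~\ref{lem:calc}\,(2), which gives (A2). Finally, the points that are atoms of their conditional measure form a Borel set on which $\bfv$ is countable-to-one. By the Lusin--Novikov theorem, it is a countable disjoint union of Borel sets on which $\bfv$ is injective. Separating these sets from the rest gives (A3).

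When a set $E$ lies in a chart, the symbols $\bfv$, $n$, and $\Lambda$ refer to that chart. We say that $u$ is \emph{controlled} on $E$ if
\[
|u(y)-u(z)|\le\Lambda|\bfv(y)-\bfv(z)|,\qquad y,z\in E.
\]
By (A1) and (A2), for any finitely many functions in $\cL_1$, there is a countable Borel partition of $\Xf$, up to a null set, on whose members they are all controlled.

For a Borel set $E$ in a chart, the image of $\nu|_E$ under $\bfv$ has a Lebesgue density $\kappa_E$ by Theorem~\ref{th:eid}. If $\cP$ is a disjoint family of such sets and $x\in E\in\cP$, we write $\kappa_\cP(x)=\kappa_E(\bfv(x))$. A \emph{packing} is a finite family of disjoint compact sets of positive measure, each contained in a chart. The next lemma refines a packing in steps that decrease the density by a bounded factor. It is the source of the doubling property.

\begin{lem}\label{lem:chain}
Let $\cP^0$ be a packing and $\delta>0$. Let $\cA$ be a countable Borel partition of $\Xf$ up to a null set. Assume that each member of $\cA$ lies in a chart, and is either contained in a member of $\cP^0$ or disjoint from $\bigcup\cP^0$. Then there are packings $\cP^1,\dots,\cP^N$ with a common union $Y$, and a Borel set $Y'\subset Y$ with $\nu(\Xf\setminus Y')<\delta$, such that:
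\begin{enumerate}
\item each member of $\cP^1$ lies in a member of $\cP^0$, or in a member of $\cA$ disjoint from $\bigcup\cP^0$;
\item $\cP^i$ refines $\cP^{i-1}$ for $2\le i\le N$, and each member of $\cP^N$ lies in a member of $\cA$;
\item $\kappa_{\cP^i}\ge\kappa_{\cP^{i-1}}/4$ on $Y'\cap\bigcup\cP^0$ for $1\le i\le N$.
\end{enumerate}
\end{lem}
\begin{proof}
We first define Borel partitions $\cA^0,\dots,\cA^N$ of $\bigcup\cA$. Outside $\bigcup\cP^0$, they all coincide with $\cA$. The last one is the common refinement of $\cA^{N-1}$ and $\cA$. It remains to define $\cA^i$ on each $E\in\cP^0$ for $i<N$.

If $\bfv$ is injective on $E$, we leave $E$ undivided. In this case, $\kappa_{\cA^i}=\kappa_{\cA^0}$ a.e.\ on $E$ for all $i\le N$.

Otherwise, the conditional probabilities $\nu_\zeta$ of $\nu|_E$ given $\bfv=\zeta$ are nonatomic. Let $A_1,A_2,\dots$ be the members of $\cA$ in $E$. Take a real-valued Borel injection $\iota$ on their union with $\iota(A_j)\subset(j,j+1)$, and set
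\[
\vartheta(x)=\nu_{\bfv(x)}(\{y\mid\iota(y)\le\iota(x)\}).
\]
Under almost every $\nu_\zeta$, the function $\vartheta$ is uniformly distributed on $[0,1]$, and each $A_j$ is, up to a $\nu_\zeta$-null set, the preimage of an open interval $I_j(\zeta)$. Define $\cA^i$ on $E$ by the first $i$ binary digits of $\vartheta$. Then $\kappa_{\cA^i}=\kappa_{\cA^{i-1}}/2$ a.e.\ for $1\le i<N$. For a.e.\ $x\in A_j$, the dyadic interval of length $2^{1-N}$ containing $\vartheta(x)$ lies in $I_j(\bfv(x))$ once $N$ is large, and then $\kappa_{\cA^N}(x)=\kappa_{\cA^{N-1}}(x)$.

We can therefore fix $N$ so that $\kappa_{\cA^i}\ge\kappa_{\cA^{i-1}}/2$ for all $1\le i\le N$ outside a set of measure less than $\delta/3$. Choose non-null compact subsets of finitely many members of $\cA^N$ whose union $Y$ satisfies $\nu(\Xf\setminus Y)<\delta/(3N)$. Let $\cP^i$ consist of the nonempty sets $A\cap Y$ with $A\in\cA^i$. Then (1) and (2) hold. Where $\kappa_{A\cap Y}<\kappa_A/2$, we have $\kappa_{A\cap Y}<\kappa_{A\setminus Y}$. Integrating over that set and summing over $A\in\cA^i$ gives
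\[
\nu(\{x\in Y\mid\kappa_{\cP^i}(x)<\kappa_{\cA^i}(x)/2\})\le\nu(\Xf\setminus Y).
\]
Removing these exceptional sets and a null set from $Y$, we obtain $Y'$ with $\kappa_{\cP^i}\ge\kappa_{\cA^i}/2\ge\kappa_{\cA^{i-1}}/4\ge\kappa_{\cP^{i-1}}/4$ on $Y'\cap\bigcup\cP^0$.
\end{proof}

The following compactness lemma takes the place of a Poincar\'e inequality.

\begin{lem}\label{lem:soft}
Let $E$ be a compact subset of a chart and $\eta>0$. There is $r(E,\eta)>0$ with the following property. Suppose that $u\in\cC$ satisfies $|Du|\le1$ a.e.\ and
\[
|u(y)-u(z)|\le\Lambda|\bfv(y)-\bfv(z)|+r(E,\eta),\qquad y,z\in E.
\]
Then there is a $\Lambda$-Lipschitz function $F$ on $\R^n$ such that $|u-F(\bfv)|\le\eta$ on $E$ and
\[
\int_Q|\nabla F|\,\kappa_E\,d\zeta\le\Lambda\int_{E\cap\bfv^{-1}(Q)}|Du|\,d\nu+\eta
\]
for every ball $Q\subset\R^n$ of radius at most $1$.
\end{lem}
\begin{proof}
Otherwise, there are functions $u_j$ that satisfy the hypothesis with $1/j$ in place of $r(E,\eta)$ and admit no such $F$. We may assume that they vanish at a fixed point of $E$. The $\Lambda$-Lipschitz functions $F_j(\zeta)=\min_{y\in E}(u_j(y)+\Lambda|\zeta-\bfv(y)|)$ satisfy $|u_j-F_j(\bfv)|\le1/j$ on $E$. Along a subsequence, they converge locally uniformly to some $F$. Thus $\delta_j:=\max_E|u_j-F(\bfv)|\to0$.

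Take $\chi\in\cF\cap C_c(X)$ with $\chi=1$ on $E$. The functions $\chi\cdot\bigl((-\delta_j)\vee((u_j-F(\bfv))\wedge\delta_j)\bigr)$ have bounded energies and tend to $0$ in $L^2(X;m)$. By Lemma~\ref{lem:calc}, $1_EDu_j\to1_ED(F(\bfv))$ weakly in $\cH$.

Let $\omega=D(F(\bfv))/|D(F(\bfv))|$, with $0/0=0$. The section $1_{E\cap\bfv^{-1}(Q)}\omega\in\cH$ depends continuously on the center of $Q$ and on its radius in $[0,1]$, since spheres are Lebesgue null. It vanishes when the center lies outside a fixed bounded set. These sections thus form a compact subset of $\cH$, on which weak convergence is uniform. For large $j$ and all $Q$, it follows that
\[
\int_{E\cap\bfv^{-1}(Q)}|D(F(\bfv))|\,d\nu\le\int_{E\cap\bfv^{-1}(Q)}|Du_j|\,d\nu+\frac\eta\Lambda.
\]
By (A1) and Lemma~\ref{lem:calc}\,(3), $|\nabla F(\bfv)|\le\Lambda|D(F(\bfv))|$ a.e.\ on $E$. Hence $F$ is admissible for $u_j$ when $j$ is large, a contradiction.
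\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main1}]
We regard the members of a packing as sheets over $\R^n$. When a sheet is divided, we separate its parts in the metric, except over a family of closely spaced parallel hyperplanes. These hyperplanes allow us to compare a Lipschitz function on different sheets.

\emph{Step 1: Construction of the metric.}
Write $\cL_1=\{f_1,f_2,\dots\}$. For $k\ge1$, we define a packing $\cP_k$, a function $u_k\in\cL_1$, open sets $U_{k,E}$ and functions $\psi_{k,E}\in\cL_1$ for $E\in\cP_k$, and positive numbers
\[
s_k>r_k>t_k\ge2s_{k+1}.
\]
We start with $\cP_0=\emptyset$ and $t_0=1$. The member of $\cP_k$ containing $x$ is denoted by $E_k(x)$, and $\kappa_k=\kappa_{\cP_k}$.

The indices are treated in consecutive blocks. Suppose that $l-1$ blocks are complete and end at $k'$. Apply Lemma~\ref{lem:chain} with $\cP^0=\cP_{k'}$, $\delta=2^{-l}$, and a partition $\cA$ on whose members $f_1,\dots,f_l$ and all $\psi_{j,E}$ with $j\le k'$ are controlled. This gives $\cP_{k'+1},\dots,\cP_{k'+N}$. Set $u_{k'+N}=f_l$, and $u_k=0$ for the other indices of the block. For $k=k'+1,\dots,k'+N$ in turn, make the following three choices.

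(a) Choose disjoint open sets $U_{k,E}\supset E$ with $\sum_{E\in\cP_k}\nu(U_{k,E}\setminus E)<2^{-k}$. Let $\kappa'$ be the density of the absolutely continuous part of the image of $\nu|_{U_{k,E}\setminus E}$ under $\bfv$. The set of $x\in E$ with $\kappa'(\bfv(x))>\kappa_E(\bfv(x))$ has measure at most $\nu(U_{k,E}\setminus E)$. By the differentiation theorem for measures on $\R^n$, we can therefore choose $s_k\le t_{k-1}/2$ so small that the following holds for all $x\in\bigcup\cP_k$ outside a Borel set of measure less than $2^{1-k}$. We have $\kappa_k(x)\ge s_k$, and for $E=E_k(x)$ and $Q=Q(\bfv(x),s)$ with $s\le ks_k$,
\begin{equation}\label{eq:density}
\int_Q|\kappa_E-\kappa_k(x)|\,d\zeta\le\frac{\kappa_k(x)|Q|}k,\qquad
\nu(U_{k,E}\cap\bfv^{-1}(Q))\le3\kappa_k(x)|Q|.
\end{equation}

(b) For $E\in\cP_k$, choose a nonnegative $\chi_E\in\cL_1$ that is supported in $U_{k,E}$ and positive on $E$. Choose a rational $r_k\in(0,s_k)$ such that $r_k\le\min_E\chi_E$ for $E\in\cP_k$, and
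\begin{equation}\label{eq:rk}
r_k\le r(E,s_k^{n+1}/k)\qquad\text{for }E\in\cP_{k-1}.
\end{equation}
For the chart containing $E\in\cP_k$, put $\tau_k=\dist(v_1,r_k\Z)$ and $\psi_{k,E}=\chi_E\wedge\tau_k$. Then $\psi_{k,E}\in\cL_1$. This function equals $\tau_k$ on $E$, vanishes outside $U_{k,E}$, and takes values in $[0,r_k]$.

(c) By Theorem~\ref{th:eid}, $\tau_k>0$ a.e.\ on $\bigcup\cP_k$. Choose $t_k\in(0,r_k)$ such that
\begin{equation}\label{eq:tk}
\tau_k(x)>kt_k
\end{equation}
for all $x\in\bigcup\cP_k$ outside a Borel set of measure less than $2^{-k}$.

By induction over the blocks, we have the following property:
\begin{equation}\label{eq:control}
\text{all $u_j$ and $\psi_{j,E}$ with $j\le k$ are controlled on each member of $\cP_k$.}
\end{equation}
For functions from earlier blocks and for $f_l$, this follows from Lemma~\ref{lem:chain}\,(1) and (2). If $j\le k$ lie in the same block, then $\psi_{j,E}$ equals either $\tau_j$ or $0$ on each member of $\cP_k$.

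Now define
\[
\rho(x,y)=\sup_{k\ge1}\max\Bigl\{t_k\wedge|u_k(x)-u_k(y)|,\ \max_{E\in\cP_k}|\psi_{k,E}(x)-\psi_{k,E}(y)|\Bigr\}.
\]
The $k$th term is at most $r_k$, and truncating the differences of $\psi_{k,E}$ at $r_k$ does not change them. Hence Lemma~\ref{lem:metric} applies and gives (i) and (ii).

\emph{Step 2: Distance and volume estimates.}
By \eqref{eq:control} and the properties of $\psi_{k,E}$,
\begin{align}
\rho(y,z)&\le\max\{\Lambda|\bfv(y)-\bfv(z)|,r_{k+1}\}&&\text{if }y,z\in E\in\cP_k,\label{eq:same}\\
\rho(y,z)&\ge\tau_k(y)&&\text{if }y\in E\in\cP_k,\ z\notin U_{k,E}.\label{eq:apart}
\end{align}
Likewise, if $y,z\in\bigcup\cP_k$ lie in the same member of $\cP_{k-1}$, then
\begin{equation}\label{eq:wall}
\rho(y,z)\le\max\{\Lambda|\bfv(y)-\bfv(z)|,\tau_k(y),\tau_k(z),t_k\}.
\end{equation}

Fix a chart $(W,\bfv)$ and $k_0\ge2$. Let $G$ be the set of $x\in W$ such that, for every $k\ge k_0$, the sets $E_k(x)\subset E_{k-1}(x)$ exist, $\kappa_k(x)\ge\kappa_{k-1}(x)/4$, and $x$ is not exceptional in (a) or (c). By the Borel--Cantelli lemma, these sets $G$ increase to $W$, up to a null set, as $k_0\to\infty$. Below, $C$ denotes constants that depend only on the chart, and $s>0$ is sufficiently small, uniformly on $G$. Set $b=\Lip(\bfv;X)+2$, and define $k=k(s)$ by $s_{k+1}<s\le s_k$.

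For $x\in G$, we have $r_{k+1}<s<t_{k-1}<\tau_{k-1}(x)$. Thus \eqref{eq:same} and \eqref{eq:apart} give
\[
E_k(x)\cap\bfv^{-1}\bigl(Q(\bfv(x),s/\Lambda)\bigr)\subset B(x,s)\subset U_{k-1,E_{k-1}(x)}\cap\bfv^{-1}\bigl(Q(\bfv(x),bs)\bigr).
\]
From \eqref{eq:density} and $\kappa_{k-1}(x)\le4\kappa_k(x)$, we obtain
\begin{equation}\label{eq:volume}
C^{-1}\kappa_k(x)s^n\le\nu(B(x,s))\le C\kappa_k(x)s^n.
\end{equation}
Since $k(2s)\in\{k-1,k\}$, it follows that
\begin{equation}\label{eq:doubling}
0<\nu(B(x,2s))\le C\nu(B(x,s)),\qquad x\in G.
\end{equation}
By \eqref{eq:doubling} and the $5r$-covering lemma, the maximal operator over small balls centered in $G$ is of weak type $(1,1)$. Continuous functions are dense in $L^1(X;\nu)$. Therefore, a.e.\ point of $G$ is a Lebesgue point of any given function in $L^1(X;\nu)$.

\emph{Step 3: Differentiability along $G$.}
Let $f\in\Lip_c(X)$. On $W$, write $Df=\bfa\cdot D\bfv$; the measurable function $\bfa$ is bounded by (i) and (A1). Let $x\in G$ be a Lebesgue point of $1_W$ and $1_W\bfa$. Set $u=c(f-\bfa(x)\cdot\bfv)$, with $c>0$ chosen so that $u$ is $1$-Lipschitz. Then $|Du|\le1$ a.e., and $|Du|\le c\sqrt n\,|\bfa-\bfa(x)|$ a.e.\ on $W$. Hence the $\nu$-average $\theta(s)$ of $|Du|$ over $B^*=B(x,(\Lambda b+2)s)$ tends to $0$ with $s$. We claim that
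\begin{equation}\label{eq:claim}
\lip_Gu(x)=0.
\end{equation}

Let $y\in G$, $s=\rho(x,y)$, and $k=k(s)$. For $z\in\{x,y\}$, put
\[
Q_z=Q(\bfv(z),bs),\qquad S_z=E_k(z)\cap\bfv^{-1}(Q_z).
\]
By \eqref{eq:same}, $S_z\subset B^*\subset B(z,(\Lambda b+3)s)$. Thus \eqref{eq:volume} and \eqref{eq:doubling} yield
\[
\int_{S_z}|Du|\,d\nu\le C\theta(s)\kappa_k(z)s^n.
\]
By \eqref{eq:same} and \eqref{eq:rk}, Lemma~\ref{lem:soft} applies to $u$ on $E=E_k(z)$ with $\eta=s_{k+1}^{n+1}/(k+1)$. This number is at most $s/k$ and at most $\kappa_k(z)s^n/k$. For the resulting function $F$, \eqref{eq:density} gives
\[
\kappa_k(z)\int_{Q_z}|\nabla F|\,d\zeta\le\int_{Q_z}|\nabla F|\,\kappa_E\,d\zeta+\frac{\Lambda\kappa_k(z)|Q_z|}k\le C\Bigl(\theta(s)+\frac1k\Bigr)\kappa_k(z)s^n.
\]
Since $|\nabla F|\le\Lambda$, Morrey's inequality with exponent $n+1$ shows that
\begin{equation}\label{eq:osc}
\osc_{S_z}u\le\osc_{Q_z}F+2\eta\le Cs\Bigl(\theta(s)+\frac1k\Bigr)^{1/(n+1)}=o(s).
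\end{equation}
If $E_k(x)=E_k(y)$, then $x,y\in S_x$, and $|u(x)-u(y)|=o(s)$.

Suppose that $E_k(x)\ne E_k(y)$. By \eqref{eq:apart} and \eqref{eq:tk}, $kt_k<\tau_k(x)\le s$. Since $s<\tau_{k-1}(x)$, \eqref{eq:apart} also gives $E_{k-1}(x)=E_{k-1}(y)$. Choose $\zeta\in\R^n$ with $\zeta_1\in r_k\Z$ and $|\zeta-\bfv(x)|\le s$. Put $\delta_k=2bk^{-1/n}$, which is less than $1$ for small $s$. The ball $Q'=Q(\zeta,\delta_ks)$ lies in $Q_x\cap Q_y$, and $|Q'|>|Q_z|/k$. By \eqref{eq:density}, neither $\kappa_{E_k(x)}$ nor $\kappa_{E_k(y)}$ vanishes almost everywhere on $Q'$. Hence there are $x'\in S_x$ and $y'\in S_y$ with $\bfv(x'),\bfv(y')\in Q'$. In particular, $\tau_k(x'),\tau_k(y')\le\delta_ks$. By \eqref{eq:wall},
\[
|u(x')-u(y')|\le\rho(x',y')\le\max\{2\Lambda\delta_k,1/k\}\,s=o(s).
\]
Together with \eqref{eq:osc} for $z=x$ and $z=y$, this again gives $|u(x)-u(y)|=o(s)$. Thus \eqref{eq:claim} holds.

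By (ii), for a.e.\ $x$ the equality $\lipa(\bfa'\cdot\bfv)(x)=|\bfa'\cdot D\bfv(x)|$ holds for all rational $\bfa'$, and hence for all $\bfa'\in\R^n$. Consequently, \eqref{eq:claim} implies $\lip_Gf\le|Df|$ a.e.\ on $G$.

\emph{Step 4: Conclusion.}
Choose finitely many charts and a compact subset of one of the sets $G$ in each, so that the union $K$ of these compact sets satisfies $\nu(\Xf\setminus K)<\delta$. The compact sets are at positive distance from each other. Steps~2 and~3 therefore give the doubling property and $\lip_Kf\le|Df|$ a.e.\ on $K$ for $f\in\Lip_c(X)$.

For the reverse inequality, let $L>0$ be rational and $j\ge1$. The set of $x\in K$ such that $|f(x)-f(y)|\le L\rho(x,y)$ for all $y\in K\cap B(x,1/j)$ is compact. It is a finite union of compact sets of diameter less than $1/j$, on each of which $f$ is $L$-Lipschitz. By (i), $|Df|\le L$ a.e.\ on this set. Hence $|Df|\le\lip_Kf$ a.e.\ on $K$.

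Finally, a general Lipschitz function in $\cF$ agrees on $K$ with an element of $\Lip_c(X)$, so \eqref{eq:rad} follows from Lemma~\ref{lem:calc}\,(2).
\end{proof}

\section{Isometric coordinates}
We keep $\nu$, $\rho$, and $\cL$ from Theorem~\ref{th:main1}. Let $\V=\R^p$ if $p<\infty$ and $\V=\ell_2$ if $p=\infty$. For finite $n\le p$, we identify $\R^n$ with the span of the first $n$ coordinate vectors. Given $\bfg=(g_i)_{i=1}^p$ with $g_i\in\cF$, set
\[
T_x\omega=(\la\omega,Dg_i(x)\ra)_{i=1}^p,\qquad\omega\in H_x.
\]

\begin{theorem}\label{th:main2}
There is a $1$-Lipschitz map $\bfg\colon X\to\V$ with components in $\cF$ such that $T_x\colon H_x\to\V$ is a linear isometry for a.e.\ $x\in X$, and is onto for a.e.\ $x\in X(p)$. Thus $Z_\bfg(x)=T_xT_x^*$ is a.e.\ an orthogonal projection of rank $p(x)$, and
\[
\mu_{\la g_i,g_j\ra}=\delta_{ij}\,\nu\quad\text{on }X(p).
\]
If $p<\infty$, then $\bfg$ can be chosen in $\hat\cG$.
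\end{theorem}

For the proof, let $\cR$ be the set of Lipschitz functions $f\in\cC$ such that $\inf_{u\in\cL}\lipa(f-u)(x)=0$ for a.e.\ $x$.

\begin{lem}\label{lem:R}
The set $\cR$ is an algebra that contains $\cL$ and is stable under composition with piecewise linear functions on $\R$. If $V\subset\cR$ is a finite-dimensional subspace, then for a.e.\ $x$,
\begin{equation}\label{eq:V}
\lipa f(x)=|Df(x)|\qquad\text{for all }f\in V.
\end{equation}
Here the versions of $Df$ are chosen to be linear in $f\in V$.
\end{lem}
\begin{proof}
For each $x$, the map $f\mapsto\lipa f(x)$ is a seminorm, and the closure of $\cL$ for this seminorm is a real vector space. Products remain in that closure because $\lipa(fh-f(x)h-h(x)f)(x)=0$. By Theorem~\ref{th:main1}\,(i) and (ii), $|\lipa f-|Df||\le2\lipa(f-u)$ a.e.\ for every $u\in\cL$. Thus $\lipa f=|Df|$ a.e.\ for $f\in\cR$. Applying this to a countable dense subset of $V$ gives \eqref{eq:V}.

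Let $\phi$ be piecewise linear and $f\in\cR$. If $f(x)$ is not a break point of $\phi$, then $\phi(f)$ is an affine function of $f$ near $x$. On the preimage of the break points, $Df=0$ a.e., so $\lipa f$ and $\lipa\phi(f)$ vanish a.e.\ there. Hence $\phi(f)\in\cR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main2}]
Let $\cS_0$ be the set of maps $\bfg\colon X\to\V$ with $\Lip(\bfg;X)<1$ that have finitely many nonzero components, all in $\cR\cap C_c(X)$. Let $\cS$ be its closure for the norm $\sup_X|\bfg|+\|\bfg\|_{L^2(m;\V)}$. This is a nonempty complete metric space of $1$-Lipschitz maps. By Theorem~\ref{th:main1}\,(i) and Lemma~\ref{lem:calc}\,(1), the components of $\bfg\in\cS$ belong to $\cF$, and $\bfg\mapsto Dg_i$ is continuous from $\cS$ to the weak topology of $\cH$. Moreover, $|\bfa\cdot D\bfg|\le|\bfa|$ a.e.\ for every finitely supported $\bfa$. Thus $T_x$ is a contraction for a.e.\ $x$.

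Fix $u\in\cL$ and a coordinate index $i$, and set
\[
\Phi(\bfg)=\sum_j\la Du,Dg_j\ra^2+1_{X(p)}|Dg_i|^2,\qquad
\Phi^*=|Du|^2+1_{X(p)}.
\]
The function $\Phi^*$ is bounded, and $\Phi(\bfg)\le\Phi^*$ a.e.\ for $\bfg\in\cS$. The functional $\int\Phi(\bfg)\,d\nu$ is lower semicontinuous on $\cS$, so the sets
\begin{equation}\label{eq:open}
\Bigl\{\bfg\in\cS\Bigm|\int_X(\Phi^*-\Phi(\bfg))\,d\nu<1/l\Bigr\},\qquad l\ge1,
\end{equation}
are open. To prove that they are dense, fix $\bfg\in\cS_0$ and $\delta\in(0,1)$. It suffices to find $\bfg'\in\cS_0$ arbitrarily close to $\bfg$ such that
\begin{equation}\label{eq:goal}
\Phi(\bfg')\ge(1-\delta)^2\Phi^*-\delta\quad\text{outside a set of measure at most }2\delta.
\end{equation}

Choose a finite $n$ with $i\le n\le p$ such that $\bfg$ takes values in $\R^n$. Take a finite-dimensional subspace $V\subset\cR$ containing $u,g_1,\dots,g_n$, and let $q(x)$ be the dimension of $V_x=\{Df(x)\mid f\in V\}$. If $V$ contains sufficiently many elements of $\cL$, Lusin's theorem provides a compact set $Y$ with $\nu(X\setminus Y)<\delta$ and the following properties. The functions $1_{X(p)}$ and $\la Df,Dh\ra$ for $f,h\in V$ are continuous on $Y$; \eqref{eq:V} and $q\le p$ hold on $Y$; and $q\ge n$ on $Y\cap X(p)$. Fix $\lambda$ and $\beta>0$ with
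\[
\max\{\Lip(\bfg;X),1-\delta\}<\lambda,\qquad \lambda':=\lambda(1+\beta)+\beta<1.
\]

Let $x\in Y$ and $q=q(x)$. By \eqref{eq:V}, the map $T_x|_{V_x}$ has norm less than $\lambda$. Its singular value decomposition gives $v_1,\dots,v_q\in V$, finitely supported orthonormal vectors $\xi_1,\dots,\xi_q\in\V$, and numbers $\sigma_k\in[0,\lambda)$, such that the $Dv_k(x)$ form an orthonormal basis of $V_x$ and $T_xDv_k(x)=\sigma_k\xi_k$. If $x\in X(p)$, then $q\ge n$, and we choose the $\xi_k$ with $\sigma_k=0$ so that the span of all $\xi_k$ contains $\R^n$.

The components of $\bfe=\bfg-\sum_k\sigma_kv_k\xi_k$ lie in $V$ and have zero differential at $x$. Apply \eqref{eq:V} to these components, and to $\bfa\cdot(v_1,\dots,v_q)$ for $\bfa$ in a fine finite net of the unit sphere. We obtain an open set $O\ni x$ with
\[
\Lip(\bfe;O)\le\beta,\qquad\Lip((v_1,\dots,v_q);O)\le1+\beta.
\]
Let $\phi_k$ be a periodic piecewise linear function with slopes $\lambda-\sigma_k$ and $-\lambda-\sigma_k$. Set $\bfh^N=\sum_kN^{-1}\phi_k(Nv_k)\xi_k$. Then
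\[
\bfg+\bfh^N=\bfe+\sum_k\bigl(\sigma_kv_k+N^{-1}\phi_k(Nv_k)\bigr)\xi_k,
\]
and $t\mapsto\sigma_kt+N^{-1}\phi_k(Nt)$ has slopes $\pm\lambda$. Therefore
\begin{equation}\label{eq:short}
\Lip(\bfg+\bfh^N;O)\le\lambda'.
\end{equation}
At a.e.\ point, $D(\bfg+\bfh^N)$ equals the differential of one of the finitely many maps
\[
\bfg^\alpha=\bfe+\lambda\sum_k\alpha_kv_k\xi_k,\qquad\alpha\in\{-1,1\}^q.
\]
These satisfy $\Phi(\bfg^\alpha)(x)=\lambda^2\Phi^*(x)$, by the choice of $v_k$ and $\xi_k$. By continuity on $Y$, we can shrink $O$ so that, for all $N$,
\begin{equation}\label{eq:gain}
\Phi(\bfg+\bfh^N)\ge\lambda^2\Phi^*-\delta\quad\text{a.e.\ on }Y\cap O.
\end{equation}

Cover $Y$ by finitely many such sets $O_j$, with corresponding maps $\bfh_j^N$. Choose disjoint compact sets $Y_j\subset Y\cap O_j$ with $\nu(Y\setminus\bigcup_jY_j)<\delta$. Choose $\chi_j\in\cL$ with disjoint compact supports in $O_j$ such that $0\le\chi_j\le1$ and $\chi_j=1$ on $Y_j$. Define
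\[
\bfg'=\bfg+\sum_j\chi_j\bfh_j^N.
\]
Its components lie in $\cR\cap C_c(X)$, its distance from $\bfg$ is $O(1/N)$, and \eqref{eq:gain} gives \eqref{eq:goal}.

It remains to bound the Lipschitz constant. There is $d>0$, independent of $N$, such that the $d$-neighborhood of the support of $\chi_j$ lies in $O_j$ and meets no other support. If $\rho(y,z)<d$ and $y$ lies in the support of $\chi_j$, then
\begin{align*}
\bfg'(y)-\bfg'(z)={}&(1-\chi_j(y))(\bfg(y)-\bfg(z))+\chi_j(y)\bigl((\bfg+\bfh_j^N)(y)-(\bfg+\bfh_j^N)(z)\bigr)\\
&+(\chi_j(y)-\chi_j(z))\bfh_j^N(z).
\end{align*}
By \eqref{eq:short}, its norm is at most $(\lambda'+O(1/N))\rho(y,z)$. The same bound holds if neither point lies in a support, and also if $\rho(y,z)\ge d$, since $\sup|\bfg'-\bfg|=O(1/N)$. Thus $\bfg'\in\cS_0$ for large $N$, and the sets \eqref{eq:open} are dense.

By Baire's theorem, some $\bfg\in\cS$ satisfies $\Phi(\bfg)=\Phi^*$ a.e.\ for all $u\in\cL$ and all $i$. For a.e.\ $x$, the contraction $T_x$ then preserves the norm on the dense set $\{Du(x)\mid u\in\cL\}$, so it is an isometry. On $X(p)$, the diagonal entries of the projection $T_xT_x^*$ all equal $1$, so it is the identity.

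Finally, let $p<\infty$ and let $A$ be a Haar-distributed orthogonal matrix. For a.e.\ $x$, the range of $Z_{A\bfg}(x)$ is a uniformly distributed subspace of dimension $p(x)\ge1$. Almost surely, it projects bijectively onto $\R^{p(x)}$ and is orthogonal to no coordinate axis. By Fubini's theorem, $A\bfg\in\hat\cG$ for almost every $A$, and we replace $\bfg$ by $A\bfg$.
\end{proof}

Fix $\bfg$ as in Theorem~\ref{th:main2}, with $\bfg\in\hat\cG$ if $p<\infty$. For $f\in\cF$, define the $\V$-valued function
\[
\partial f=\Bigl(\frac{d\mu_{\la f,g_i\ra}}{d\nu}\Bigr)_{i=1}^p,\qquad\text{that is,}\quad\partial f(x)=T_xDf(x).
\]
The following is our strengthening of \cite[Theorem~3.4]{Hi13}.

\begin{theorem}[differentiation formula]\label{th:main3}
For all $f,h\in\cF$,
\begin{equation}\label{eq:flat}
\mu_{\la f,h\ra}=(\partial f\cdot\partial h)\,\nu,\qquad\cE(f,h)=\frac12\int_X\partial f\cdot\partial h\,d\nu.
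\end{equation}
Let $K$ be as in Theorem~\ref{th:main1}\,{\rm(iii)}, and let $f\in\cF$ be Lipschitz. Then for a.e.\ $x\in K$ and all $\bfa\in\V$,
\begin{equation}\label{eq:diff}
\limsup_{K\ni y\to x}\frac{|f(y)-f(x)-\bfa\cdot(\bfg(y)-\bfg(x))|}{\rho(x,y)}=|\partial f(x)-Z_\bfg(x)\bfa|.
\end{equation}
In particular, the limit is $0$ for $\bfa=\partial f(x)$. If $p<\infty$, the remainder in \eqref{eq:taylor} satisfies $R_x(y)=o(\rho(x,y))$ as $K\ni y\to x$, for a.e.\ $x\in K$.
\end{theorem}
\begin{proof}
Identity \eqref{eq:flat} holds because $T_x$ is an isometry. For finitely supported rational $\bfa$, apply \eqref{eq:rad} to $f-\bfa\cdot\bfg$ and use
\[
|Df(x)-T_x^*\bfa|=|T_xDf(x)-T_xT_x^*\bfa|.
\]
This gives \eqref{eq:diff} for all such $\bfa$ outside one null set. Both sides are $1$-Lipschitz in $\bfa$, so it extends to $\V$. We have $Z_\bfg\partial f=\partial f$, since $T_x^*T_x$ is the identity. The vanishing of the energy density of $R_x$ at $x$ in \cite{Hi13} means that $T_x^*\nabla\!_\bfg f(x)=Df(x)$. Hence $Z_\bfg\nabla\!_\bfg f=\partial f$, which gives the last assertion.
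\end{proof}

Every Lipschitz function on $K$ extends to an element of $\Lip_c(X)$. By Step~3 in Section~3, it is differentiable a.e.\ on $K$ with respect to the charts $(W,\bfv)$, and the derivative is unique by \eqref{eq:rad}. Thus $(K,\rho,\nu|_K)$ is a Lipschitz differentiability space of pointwise dimension $p(x)$. If $p<\infty$, then \eqref{eq:diff} shows that $(g_1,\dots,g_r)$ is a chart on all of $K\cap X(r)$. By Step~2, a.e.\ point of $K$ is a $\nu$-density point of $K$. Hence the differentiation formula also holds as an approximate limit in $X$, at a.e.\ point of $\Xf$.

\section{Optimality of the results}
The number of coordinates cannot be less than $p$, because $T_x$ is injective. We now examine the other restrictions in Theorem~\ref{th:main1}.

\begin{example}[the measure cannot be prescribed]
Consider the standard form on $\R^2$, for which $\mu_{\la f\ra}=|\nabla f|^2dx$. We degenerate the measure along a dense family of segments, in the spirit of \cite{St97}. List the segments with rational endpoints, each infinitely often. Let $O_j$ be an open neighborhood of the $j$th segment with area less than $2^{-j}$. The function $N(x)=\sup(\{0\}\cup\{j\mid x\in O_j\})$ is finite a.e., so $\nu_0=2^{-N(x)}e^{-|x|^2}dx$ is a finite m.e.d.m.

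If $\mu_{\la f\ra}\le\nu_0$, then $f$ has a Euclidean Lipschitz version, whose Lipschitz constant on the $j$th segment is at most $2^{-j/2}$. Hence $f$ is constant. Neither Theorem~\ref{th:main1} nor Theorem~\ref{th:main2} can therefore hold with $\nu=\nu_0$.
\end{example}

\begin{example}[the limit cannot be taken over $X$]
Let $X=\R^2$ and $Y=\R\times\{0\}$, and consider the superposition of \cite[Example~2.3]{Hi13}:
\[
\cE(f,f)=\frac12\int_{\R^2}|\nabla f|^2\,dx+\frac12\int_\R\Bigl|\frac d{dt}f(t,0)\Bigr|^2dt.
\]
Let $\nu$ be any finite m.e.d.m., and let $\rho$ be any compatible metric such that $\Lip_c(X)$ is a dense subset of $\cF$ on which $|Df|\le\Lip(f;X)$. We show that some $f\in\Lip_c(X)$ has $Df=0$ and $\lip_Xf>0$ on a set of positive measure.

Write $\nu|_Y=\beta(t)^2dt$ with $0\le\beta\in L^2(\R)$. Choose $h\in\Lip_c(X)$ with $\mu_{\la h\ra}(Y)>0$, and put $f=|h|\wedge\rho(\cdot,Y)$. Then $Df=0$ a.e.\ on $Y$. Consider the points $x=(t,0)$ such that $h(x)\ne0$, the function $h(\cdot,0)$ has a nonzero derivative at $t$, and $t$ is a Lebesgue point of $\beta$. They form a set of positive measure. Fix one of them.

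For small $d>0$, the function $(d-\rho(x,\cdot))^+$ lies in $\Lip_c(X)$, so its derivative along $Y$ is bounded by $\beta$. For $y'=(t',0)$ near $x$, it follows that
\[
\rho(x,y')\le\Bigl|\int_t^{t'}\beta\Bigr|\le C|h(y')-h(x)|.
\]
By the intermediate value theorem, every small Euclidean upper half circle centered at $x$ contains a point $y\notin Y$ with $h(y)=h(x)$. Choose $y'\in Y$ with $\rho(y,y')\le2\rho(y,Y)=2f(y)$. As the radius tends to $0$, both $y$ and $y'$ tend to $x$, and
\[
\rho(x,y)\le C|h(y')-h(y)|+\rho(y,y')\le C'f(y).
\]
Thus $\lip_Xf(x)>0$. Every set of full measure is dense in this example, so removing a null set does not help.
\end{example}

\begin{example}[Lipschitz continuity cannot be omitted]
Let $X=[0,1]^2$ with Lebesgue measure $m$, and let $\cE$ be the closure of $\frac12\int|\partial f/\partial x_1|^2dm$ on $C^1(X)$. For $h\in C[0,1]$, the function $f_h(x)=h(x_2)$ belongs to $\cF$, and $Df_h=0$. Let $\rho$ be any compatible metric, $K$ a compact set of positive measure, and $K'$ the support of $m|_K$.

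Let $A_j$ be the set of $h$ for which some $x\in K'$ satisfies $|f_h(y)-f_h(x)|\le j\rho(x,y)$ for all $y\in K$. It is closed in $C[0,1]$. Given $h$ and $\delta>0$, choose $s<\delta/(4j)$ such that $f_h$ oscillates by less than $\delta/2$ on every ball of radius $s$. Each set $K\cap B(x,s)$ with $x\in K'$ contains one of finitely many fixed sets of positive measure. For large $N$, the function $\sin(Ny_2)$ oscillates by more than $1$ on each of these. Therefore $h+\delta\sin(N\,\cdot)\notin A_j$, and $A_j$ is nowhere dense. By Baire's theorem, there is $h$ with $\lip_Kf_h=\infty$ everywhere on $K'$.
\end{example}

Finally, $\Xf$ is exactly the part of $X$ on which \eqref{eq:rad} can hold. The argument combines ideas from \cite{BS13} and \cite{EM25}.

\begin{prop}
Let $\nu$ be a finite m.e.d.m., and let $\rho$ be a compatible metric for which $\Lip_c(X)$ is a dense subset of $\cF$. If a compact set $K$ satisfies \eqref{eq:rad}, then $p(x)<\infty$ a.e.\ on $K$.
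\end{prop}
\begin{proof}
A set $P\subset K$ is porous in $K$ if $\lip_K\rho(\cdot,P)>0$ at every point of $P$. The function $\rho(\cdot,P)$ vanishes on the closure of $P$, and it agrees on $K$ with an element of $\Lip_c(X)$. By \eqref{eq:rad} and Lemma~\ref{lem:calc}\,(2), every porous set is null. A finite Borel measure $\mu$ on a compact metric space that vanishes on all porous sets satisfies $\limsup_{s\to0}\mu(B(x,2s))/\mu(B(x,s))<\infty$ for $\mu$-a.e.\ $x$ \cite{MMPZ03,BS13}. We apply this to $\nu|_K$.

If $K\cap X(\infty)$ were not null, it would thus contain a non-null compact set $A$ on which $\nu(K\cap B(x,s))\ge cs^q$ for all $s\le1$, with some $c,q>0$. Then $A$ has Hausdorff dimension at most $q$. For an integer $n>q$, there is $\bfv\in\Lip_c(X)^n$ with $\det Z_\bfv>0$ on a non-null part of $A$. Since $\bfv(A)$ is Lebesgue null, this contradicts Theorem~\ref{th:eid}.
\end{proof}

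\section{Application to stochastic analysis}
We use the notation of \cite[Chapter~5]{FOT}. Let $(\maruM,e)$ be the Hilbert space of martingale additive functionals of finite energy of the associated diffusion. For $f\in\cF$, let $M^{[f]}$ be the martingale part of the Fukushima decomposition. The stochastic integral of $h\in L^2(X;\mu_{\la M\ra})$ is denoted by $h\bullet M$.

For $p<\infty$, \cite[Theorem~4.2]{Hi13} represents each $M\in\maruM$ by a vector-valued stochastic integral with respect to the coordinate martingales. For general coordinates, that integral need not split into scalar integrals in $\maruM$. For the coordinates of Theorem~\ref{th:main2} it does, and the index may be infinite.

\begin{theorem}
For $M\in\maruM$, set $h_i=d\mu_{\la M,M^{[g_i]}\ra}/d\nu$. Then $h_i\in L^2(X;\mu_{\la g_i\ra})$, and
\[
M=\sum_{i=1}^ph_i\bullet M^{[g_i]},\qquad e(M)=\frac12\sum_{i=1}^p\int_Xh_i^2\,d\nu,
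\]
where the first sum converges in $\maruM$. If $M=M^{[f]}$, then $(h_i)_{i=1}^p=\partial f$. If $p(x)=p$ a.e., then $\la M^{[g_i]},M^{[g_j]}\ra=\delta_{ij}A$, where $A$ is the positive continuous additive functional with Revuz measure $\nu$.
\end{theorem}
\begin{proof}
We have $\mu_{\la M^{[f]},M^{[h]}\ra}=\mu_{\la f,h\ra}$ by \cite[Theorem~5.2.3]{FOT}. Hence the assignment $\varphi\,Df\mapsto\varphi\bullet M^{[f]}$, for $\varphi\in L^2(X;\mu_{\la f\ra})$, extends to a linear map $\Theta\colon\cH\to\maruM$ with
\[
\mu_{\la\Theta\omega,\Theta\omega'\ra}=\la\omega,\omega'\ra\,\nu,\qquad e(\Theta\omega)=\tfrac12\|\omega\|_\cH^2.
\]
It is onto by \cite[Lemma~5.6.3]{FOT}; this identification goes back to Nakao~\cite{Nak85}.

Write $M=\Theta\omega$. Then $(h_i(x))_i=T_x\omega(x)$, so $\sum_ih_i^2=|\omega|^2$ a.e. This gives the formula for $e(M)$, and also $h_i\in L^2(X;\mu_{\la g_i\ra})$, since $\mu_{\la g_i\ra}\le\nu$. As $\omega(x)=T_x^*T_x\omega(x)$ and $T_x^*$ is a contraction,
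\[
\Bigl|\omega-\sum_{i\le n}h_iDg_i\Bigr|^2\le\sum_{i>n}h_i^2\quad\text{a.e.}
\]
Thus $\omega=\sum_ih_iDg_i$ in $\cH$, and applying $\Theta$ gives the representation. The statement on $M^{[f]}$ is the definition of $\partial f$. The last statement follows from $\mu_{\la g_i,g_j\ra}=\delta_{ij}\nu$ and the Revuz correspondence.
\end{proof}

\end{document}
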